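\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{Min-wise Hash Families of Optimal Size\\ from One Pseudorandom Digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash family on $[N]$ is $k$-min-wise if, within any set of keys, any given subset of at most $k$ keys receives the smallest values about as often as under a random ordering. Chen, Huang and Li \cite{CHL25} constructed such families with $O(k\log N)$ random bits and multiplicative error $2^{-C\log N/\log\log N}$, for every constant $C$ and every $k=\log^{O(1)}N$. Their construction combines hashing into buckets, extractors, the Nisan--Zuckerman generator, and two generators for combinatorial rectangles.

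We give a short proof of their theorem. Take a $5k$-wise independent function, and add to its leading digit the output of a generator for combinatorial rectangles. The analysis consists of one moment bound and one Taylor expansion in a single variable. It also removes the restriction on $k$, and it gives polynomially small error with $O(k\log N)$ bits once $k\ge\log\log N$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Min-wise hashing \cite{BCFM00} samples from a set by keeping the keys with the smallest hash values. It is a standard tool in similarity estimation and in streaming algorithms. Such algorithms must store the hash function, so one wants nearly unbiased samples from as few random bits as possible.

\begin{definition}\label{def:minwise}
A family $\mathcal H$ of functions $h:[N]\to[M]$ is \emph{$k$-min-wise with error $\delta$} if, for all $Y\subsetneq X\subseteq[N]$ with $1\le|Y|\le k$,
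\[
\Pr_{h\sim\mathcal H}\Big[\max_{y\in Y}h(y)<\min_{x\in X\setminus Y}h(x)\Big]=(1\pm\delta)\binom{|X|}{|Y|}^{-1}.
\]
For $k=1$ the family is called \emph{min-wise}. Its \emph{seed length} is the number of random bits used to sample $h$.
\end{definition}

There are two classical constructions. The first is bounded independence \cite{Ind01,FPS11,CHLW26}, which costs $\Theta\big((k+\log(1/\delta))\log(N/\delta)\big)$ bits. The second is a pseudorandom generator (PRG) for combinatorial rectangles \cite{SSZZ00}. The error in Definition~\ref{def:minwise} is multiplicative, so a PRG used directly needs additive error below $1/N$, even for $k=1$ and constant $\delta$. At that accuracy, the PRG of Gopalan and Yehudayoff \cite{GY20} costs $O(\log N\log\log N)$ bits. Chen, Huang and Li \cite{CHL25} were the first to reach sub-constant error with $O(\log N)$ bits. We show that their theorem follows by adding the two classical constructions together, with the second acting on a single digit.

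\subsection{Our Results}

The following statement contains both main theorems of \cite{CHL25}. Their Theorem~3.1 is the case $k=1$, and their Theorem~4.1 is the case $k=\log^{O(1)}N$.

\begin{theorem}\label{thm:main}
Fix a constant $C>0$. For all $N\ge4$ and $1\le k\le N$, there is an explicit $k$-min-wise family with seed length $O_C(k\log N)$, error $\delta=2^{-C\log N/\log\log N}$, and range size $M=O_C(N/\delta)$.
\end{theorem}

Each function has at most one set of $k$ strictly smallest keys in $[N]$, so a family with error below $1$ has at least $\binom Nk$ members. The seed length is therefore optimal up to a constant factor for $k\le N^{1-\Omega(1)}$. The same proof gives a second result, which \cite{Wan26,CHLW26} obtained for $k=\Omega(\log N)$.

\begin{theorem}\label{thm:poly}
Fix a constant $C>0$. For all $N\ge4$ and $\log\log N\le k\le N$, there is an explicit $k$-min-wise family with seed length $O_C(k\log N)$ and error $N^{-C}$.
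\end{theorem}

Apart from textbook facts, the only result we use without proof is the additive-error PRG of \cite{GY20}, on which \cite{CHL25} also relies.

\subsection{Technique Overview}\label{sec:overview}

Write $M=BL$, and think of a hash value as a leading digit with $B$ possible values, followed by a residue modulo $L$. Our hash function is
\[
h(x)=f(x)+L\cdot g(x)\pmod M,
\]
where $f:[N]\to[M]$ is $5k$-wise independent and $g:[N]\to[B]$ fools rectangles with additive error $\varepsilon$.

Consider $k=1$, where $B$ and $1/\varepsilon$ will be polynomial in $1/\delta$ and independent of $N$. Let $y\in X$ and $Z=X\setminus\{y\}$. We need the probability that $h(y)=\theta$ and $h(z)>\theta$ for all $z\in Z$, up to a small multiple of $1/M$. Two observations provide it.

\paragraph{The rectangle is usually empty.}
For fixed $f$, this event is a rectangle in $g$. Since $g$ cannot change residues, the rectangle is empty unless $f(y)\equiv\theta\pmod L$, which has probability $B/M$. A PRG makes no error on an empty rectangle. Replacing $g$ by a truly random function therefore costs only $\varepsilon B/M$. This is where additive error becomes multiplicative.

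\paragraph{Its density is a smooth function of one count.}
When the rectangle is not ruled out in this way, its density depends only on the number $S$ of keys in $Z$ whose residue is at most that of $\theta$. As a function of $S$, the density varies on a scale of about $B$. The standard deviation of $S$ is at most $\sqrt{B\mu}$, where $\mu=|Z|\theta/M$. So for $\mu\ll B$, a few moments of $S$ determine the expected density, and $f$ gets these moments exactly right. For large $\mu$, it is unlikely that all values on $Z$ exceed $\theta$, and a tail bound suffices.

\subsection{Discussion}

The proof in \cite{CHL25} allocates keys to buckets and runs a rectangle PRG in each bucket. It obtains the seeds of these PRGs from an extractor, as in \cite{NZ96}, and the seeds of the extractor from a second rectangle PRG. The analysis treats three ranges of $|X|$ separately, and invokes Lu's reduction \cite{Lu02} and the min-wise theorems of \cite{Ind01,FPS11}. Of these ingredients we keep one call to a rectangle PRG. Any rectangle PRG will do; the choice affects only the seed length.

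Our argument leaves two questions open.
\begin{enumerate}
\item Can one get polynomially small error from $O(k\log N)$ bits when $k=o(\log\log N)$? The $\log\log N$ in our results comes only from the PRG of \cite{GY20}.
\item Does the sum still work when the rectangle PRG has the full alphabet $[M]$, as considered in \cite{CHL25}? We rely on the residues being independent of $g$.
\end{enumerate}

\subsection{Related Works}

The closest work is \cite{CHL25}. The plan of adding a bounded-independence function to a generator, and then estimating a probability conditioned on the values on $Y$, is their ``Approach~2''. They mention the sum with a rectangle PRG, but leave it unanalyzed and use the Nisan--Zuckerman generator instead. What we add is the restriction of the PRG to the leading digit, and the two observations above.

Indyk \cite{Ind01} proved that $O(\log(1/\delta))$-wise independence gives min-wise hashing, which is tight \cite{PT16}. Feigenblat, Porat and Shiftan \cite{FPS11} treated general $k$. Wang \cite{Wan26} and Chen, Huang and Li independently showed that $O(k+\log(1/\delta))$-wise independence suffices, and their joint paper \cite{CHLW26} shows that this is tight. This already gives an elementary proof of Theorem~\ref{thm:main} for $k=\Omega(\log N/\log\log N)$, but not for smaller $k$. From this line of work we take the idea of conditioning on the threshold and discarding large thresholds by a moment bound.

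Our construction has the shape of one alphabet-increasing step in the generator of Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV12}, as presented in \cite{GY20}. Those papers also average over a small-alphabet function first and then expand about the mean. They need inequalities for symmetric polynomials to control the expansion, whereas ours has only one variable. Hash values whose digits have different degrees of independence also appear in the work of Celis, Reingold, Segev and Wieder \cite{CRSW13}.

\subsection{Paper Organization}

Section~\ref{sec:preli} states the PRG and proves two standard lemmas. Section~\ref{sec:hash} gives the construction and its analysis, for all $k$ at once.

\section{Preliminaries}\label{sec:preli}

\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$, and $a=b\pm c$ for $|a-b|\le c$. The base of $\log$ is $2$, and $0^0=1$. For a function $h$ and a set $Y$, we write $h(Y)$ for the tuple $(h(y))_{y\in Y}$, and $\max h(Y)$ and $\min h(Y)$ for its extreme entries. Let $U$ be a uniformly random function from $[N]$ to $[M]$.

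\paragraph{Pseudorandomness for combinatorial rectangles.}
A \emph{rectangle} is a set $R=R_1\times\dots\times R_N\subseteq[B]^N$, and its \emph{density} is $|R|/B^N$. A random function $g:[N]\to[B]$, viewed as a point of $[B]^N$, \emph{$\varepsilon$-fools rectangles} if $\Pr[g\in R]=|R|/B^N\pm\varepsilon$ for every rectangle $R$.

\begin{theorem}[Gopalan and Yehudayoff \cite{GY20}]\label{thm:GY}
For all $N,B$ and $\varepsilon>0$, there is an explicit random function $g:[N]\to[B]$ that $\varepsilon$-fools rectangles and has seed length
$O\big((\log\log N+\log(B/\varepsilon))\cdot\log\log(B/\varepsilon)\big)$.
\end{theorem}

\paragraph{Bounded independence.}
A random function $f:[N]\to[M]$ is \emph{$t$-wise independent} if its values at any $t$ or fewer distinct points are independent and uniform. If $M\ge N$ is a power of two, a random polynomial of degree less than $t$ over $\mathbb F_M$ gives such a function from $t\log M$ bits. After conditioning on an event determined by $f(Y)$, the values outside $Y$ remain $(t-|Y|)$-wise independent. We need a moment bound of a familiar kind (compare \cite{BR94}).

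\begin{lemma}\label{lem:moment}
Let $S$ be a sum of $n$ Bernoulli$(p)$ variables, any $2d$ or fewer of which are independent, and let $\mu=np>0$. Then
\begin{enumerate}
\item $\E[(S-\mu)^{2d}]\le(edv)^d$ for every $v\ge\max\{\mu,d\}$;
\item $\Pr[S=0]\le(ed/\mu)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S-\mu=\sum_iW_i$ as a sum of centered variables, and expand the $2d$-th power. A term in which some index occurs exactly once has mean zero. Any other term has $j\le d$ distinct indices. Its mean is at most $p^j$, because $|\E W_i^m|\le\E W_i^2\le p$ for $m\ge2$. For each $j$ there are at most $\binom nj d^{2d}$ such terms. Hence
\[
\E[(S-\mu)^{2d}]\le d^{2d}\sum_{j\le d}\frac{v^j}{j!}\le d^{2d}\Big(\frac vd\Big)^d\sum_{j\le d}\frac{d^j}{j!}\le(edv)^d.
\]
Part 2 is trivial if $\mu<d$. Otherwise, part 1 with $v=\mu$ and Markov's inequality give $\Pr[S=0]\le(ed\mu)^d/\mu^{2d}$.
\end{proof}

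\paragraph{Truly random functions.}
The function $U$ fails to be exactly $k$-min-wise only because of ties (see also \cite{Ind01,CHLW26}).

\begin{lemma}\label{lem:ties}
If $Y\subsetneq X\subseteq[N]$ and $|Y|=r\ge1$, then
$\binom{|X|}{r}\Pr[\max U(Y)<\min U(X\setminus Y)]=1\pm N/M$.
\end{lemma}

\begin{proof}
By symmetry, the left side is the probability that the $r$-th and $(r+1)$-st smallest entries of $U(X)$ differ. If they agree, then for some $x\in X$ the value $U(x)$ equals the $r$-th smallest entry of $U(X\setminus\{x\})$. For each $x$ this has probability $1/M$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-min-wise Hash of Optimal Size}\label{sec:hash}

This section proves the following bound for arbitrary error.

\begin{theorem}\label{thm:general}
For all $N\ge4$, $1\le k\le N$ and $0<\delta\le1/4$, there is an explicit $k$-min-wise family with error $\delta$, range size $M=O(N/\delta+1/\delta^2)$, and seed length
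\[
O\big(k\log(N/\delta)+\log(1/\delta)\log\log(1/\delta)\big).
\]
\end{theorem}

For $\delta=2^{-C\log N/\log\log N}$, the second term is $O_C(\log N)$ and $1/\delta=O_C(N)$, which gives Theorem~\ref{thm:main}. For $\delta=N^{-C}$, the second term is $O_C(\log N\log\log N)$, which gives Theorem~\ref{thm:poly}. (If either value exceeds $1/4$, use $\delta=1/4$.) The same family serves any larger range $[M']\supseteq[M]$.

\begin{tcolorbox}
\textbf{$k$-min-wise Hash Family with Error $\delta$}
\begin{enumerate}
\item Let $B$ be the least power of two with $B\ge2^{24}\delta^{-2/k}$. Let $M$ be the least power of two with $M\ge\max\{B,2N/\delta\}$, and put $L:=M/B$.
\item Draw a $5k$-wise independent $f:[N]\to[M]$.
\item Independently, draw $g:[N]\to[B]$ from Theorem~\ref{thm:GY} with $\varepsilon:=B^{-2k}$.
\item Let $h(x)$ be the element of $[M]$ congruent to $f(x)+L\cdot g(x)$ modulo $M$.
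\end{enumerate}
\end{tcolorbox}

The function $h$ is $5k$-wise independent, since this holds for each fixed $g$. Throughout the section, put
\[
d:=2k\qquad\text{and}\qquad\eta:=(21^2/B)^k<1.
\]
The main lemma says that $h$ still fools threshold events after we condition on $k$ of its values.

\begin{lemma}\label{lem:conditional}
Let $Y,Z\subseteq[N]$ be disjoint, with $|Y|=r\le k$ and $|Z|=n\ge2d$. For $a\in[M]^Y$ and $\theta\in[M]$, put $\mu:=n\theta/M$ and
\[
\Delta(a,\theta):=\Big|\Pr[\min h(Z)>\theta\mid h(Y)=a]-(1-\theta/M)^n\Big|.
\]
Then $\Delta(a,\theta)\le(ed/\mu)^d$ and $\Delta(a,\theta)\le\eta$.
\end{lemma}

We deduce the theorem in Section~\ref{sec:proof_thm} and prove the lemma in Section~\ref{sec:proof_lem}.

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof_thm}

\paragraph{Seed length.}
The function $f$ uses $5k\log M=O(k\log(N/\delta))$ bits. Let
\[
\lambda:=\log(B/\varepsilon)=(2k+1)\log B=O(k+\log(1/\delta)).
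\]
The function $g$ uses $O((\log\log N+\lambda)\log\lambda)=O(\log N+\lambda\log\lambda)$ bits. Since $k\le N$, this is $O(k\log N+\log(1/\delta)\log\log(1/\delta))$.

\paragraph{Error.}
Fix $Y\subsetneq X$ with $|Y|=r\in[k]$, and put $Z:=X\setminus Y$ and $n:=|Z|$. Let $P:=\Pr[\max h(Y)<\min h(Z)]$, and let $P_U$ be the same probability for $U$. By Lemma~\ref{lem:ties} and $N/M\le\delta/2$, it is enough to show that $\binom{n+r}{r}|P-P_U|\le\delta/2$.

If $n<2d$, then $|X|<5k$ and $P=P_U$. So assume $n\ge2d$. Let $a$ be uniform in $[M]^Y$, and put $\Delta:=\Delta(a,\max a)$. Both $h(Y)$ and $U(Y)$ are distributed as $a$, so $|P-P_U|\le\E\Delta$.

Let $0<t\le1$. By the first bound of Lemma~\ref{lem:conditional}, $\Delta>t$ forces every entry of $a$ to be less than $M\cdot(ed/n)\,t^{-1/d}$. As $r/d\le1/2$, this gives
\[
\Pr[\Delta>t]\le(ed/n)^r\,t^{-r/d}\le(ed/n)^r\,t^{-1/2}.
\]
By the second bound, $\Delta\le\eta$ always. Therefore
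\[
|P-P_U|\le\int_0^\eta\Pr[\Delta>t]\,\mathrm dt\le2\sqrt\eta\,(ed/n)^r.
\]
Finally, we use $\binom{n+r}{r}\le(2n)^r/r!$, $d^r/r!\le e^{2k}$ and $42e^3<2^{10}$ to get
\[
\binom{n+r}{r}|P-P_U|\le2\sqrt\eta\,(2e^3)^k=2\Big(\frac{42e^3}{\sqrt B}\Big)^k\le2\cdot4^{-k}\delta\le\frac\delta2.
\]
This proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:conditional}}\label{sec:proof_lem}

Given $h(Y)=a$, the values of $h$ on $Z$ are $2d$-wise independent. Apply part 2 of Lemma~\ref{lem:moment} to the number of these values that are at most $\theta$, and do the same for $U$. Both terms in the definition of $\Delta(a,\theta)$ then lie in $[0,(ed/\mu)^d]$, which proves the first bound.

If $\mu\ge d\sqrt B$, the first bound is at most $(e^2/B)^k\le\eta$. It remains to prove the second bound when $\mu<d\sqrt B$.

\paragraph{Averaging over $g$.}
Write $\theta=iL+u$ with $0\le i<B$ and $u\in[L]$. Let $\bar f(x)\in[L]$ be the residue of $f(x)$ modulo $L$. Fix $f$. As $g(x)$ runs through $[B]$, the value $h(x)$ runs once through
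\[
\bar f(x),\quad\bar f(x)+L,\quad\dots,\quad\bar f(x)+(B-1)L.
\]
The fraction of these that exceed $\theta$ is $\alpha:=1-(i+1)/B$ if $\bar f(x)\le u$, and $\beta:=1-i/B$ otherwise. Define
\[
S:=|\{z\in Z:\bar f(z)\le u\}|\qquad\text{and}\qquad\phi(s):=\alpha^s\beta^{n-s}.
\]
Let $A$ be the event that $f(y)\equiv a_y\pmod L$ for all $y\in Y$.

For fixed $f$, the functions $g$ for which $h(Y)=a$ and $\min h(Z)>\theta$ form a rectangle. This rectangle is empty if $A$ fails, and it has density $B^{-r}\phi(S)$ if $A$ holds. Since $\Pr[A]=L^{-r}$,
\[
\Pr[h(Y)=a\wedge\min h(Z)>\theta]=L^{-r}\big(B^{-r}\E[\phi(S)\mid A]\pm\varepsilon\big).
\]
Dividing by $\Pr[h(Y)=a]=(BL)^{-r}$ and using $B^r\varepsilon\le B^{-k}$, we obtain
\begin{equation}\label{eq:g}
\Pr[\min h(Z)>\theta\mid h(Y)=a]=\E[\phi(S)\mid A]\pm B^{-k}.
\end{equation}

\paragraph{Averaging over $f$.}
Let $S^*$ be binomial with parameters $n$ and $u/L$. Then
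\[
\E\phi(S^*)=\Big(\frac uL\,\alpha+\Big(1-\frac uL\Big)\beta\Big)^n=(1-\theta/M)^n.
\]
By \eqref{eq:g} and $1+e^6<21^2$, the lemma follows once we show
\begin{equation}\label{eq:f}
\big|\E[\phi(S)\mid A]-\E\phi(S^*)\big|\le(e^6/B)^k.
\end{equation}

If $\alpha=0$, then $\beta=1/B$ and $0\le\phi\le B^{-n}\le B^{-k}$, so \eqref{eq:f} holds. Otherwise $\alpha\ge\beta/2$, and $\phi(s)=\beta^ne^{-\gamma s}$ with $0<\gamma:=\ln(\beta/\alpha)\le1/(B\alpha)\le2/(B\beta)$. Since $n\ge2d$,
\[
0\le\phi^{(2d)}(s)\le\beta^n\gamma^{2d}\le(2/B)^{2d}\qquad\text{for all }s\ge0.
\]

Given $A$, the count $S$ is a sum of $2d$-wise independent Bernoulli$(u/L)$ variables. It therefore has the same first $2d$ moments as $S^*$. Their common mean is $m:=nu/L\le B\mu<dB^{3/2}$. Expand $\phi$ about $m$ to degree $2d-1$. The Taylor polynomial has the same expectation at $S$ (given $A$) as at $S^*$. The remainder at any $s\ge0$ lies between $0$ and $(2/B)^{2d}(s-m)^{2d}/(2d)!$. Now apply part 1 of Lemma~\ref{lem:moment} with $v=dB^{3/2}$, together with $(2d)!\ge(2d/e)^{2d}$. The left side of \eqref{eq:f} is at most
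\[
\frac{(2/B)^{2d}}{(2d)!}\,\E[(S^*-m)^{2d}]
\le\Big(\frac{e}{dB}\Big)^{2d}\big(ed^2B^{3/2}\big)^d
=\Big(\frac{e^3}{\sqrt B}\Big)^{d}
=\Big(\frac{e^6}{B}\Big)^k.
\]
This proves \eqref{eq:f} and the lemma. \qed

\end{document}
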